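\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{The affine Hadwiger theorem on quasi-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the upper semicontinuous valuations on quasi-concave functions on $\R^N$, $N\ge2$, that are invariant under translations and ${\rm SL}(N)$. Besides analogues of the Euler characteristic and of volume, there is an infinite-dimensional family of affine surface areas, many of which vanish on all characteristic functions. We also determine the homogeneous valuations and prove an affine isoperimetric inequality for the whole class.
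\end{abstract}
\maketitle

\section{Introduction}

A real functional $\mu$ on a family of functions is a \emph{valuation} if
$$
\mu(f\vee g)+\mu(f\wedge g)=\mu(f)+\mu(g)
$$
whenever the four functions belong to the family. Here $\vee$ and $\wedge$ stand for point-wise maximum and minimum. On characteristic functions of convex bodies this is the classical notion of a valuation on $\K^N$, the set of non-empty compact convex subsets of $\R^N$.

Two classification theorems lie at the base of the theory on $\K^N$. The Euclidean one is due to Hadwiger: the continuous, rigid motion invariant valuations are the linear combinations of the intrinsic volumes (see \cite{Schneider}). The affine one is due to Ludwig and Reitzner \cite{LR}. It concerns valuations that are \emph{equi-affine invariant}, that is, invariant under translations and ${\rm SL}(N)$. The upper semicontinuous ones are exactly
$$
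c_0+c_1V_N(K)+c_2\,\Omega(K),\qquad c_0,c_1\in\R,\quad c_2\ge0,
$$
where $V_N$ is the volume and $\Omega(K)=\int_{\partial K}\kappa^{1/(N+1)}$ is the affine surface area, $\kappa$ being the Gauss curvature. Semicontinuity is essential here, since $\Omega$ vanishes on polytopes.

\medskip

We recall what is known for functions. Colesanti and Lombardi \cite{CL} proved the analogue of Hadwiger's theorem on quasi-concave functions, and with Parapatits \cite{CLP} they obtained a homogeneous decomposition of the continuous, translation invariant valuations. On convex functions, Colesanti, Ludwig and Mussnig classified the continuous equi-affine invariant valuations \cite{CLM1} and proved a Hadwiger theorem \cite{CLM2}. All these results assume continuity, which excludes affine surface area.

Several functional affine surface areas have been proposed, for instance in \cite{CFGLSW,LSW}, and semicontinuity results are proved in \cite{BL}. The characterizations closest to ours are those of Ba\^eta \cite{B1,B2}. In arbitrary dimension she considers Lipschitz convex functions whose domain is a polytope, and assumes that the valuation is also unchanged when an affine function is added to its argument. Apart from a constant and the volume of the domain, she obtains the functionals $\int\zeta(\det D^2u)\,dx$ with $\zeta$ concave. We know of no functional version of the theorem of Ludwig and Reitzner that assumes only equi-affine invariance and upper semicontinuity. The purpose of this paper is to prove one.

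\medskip

We work in the space $\C^N$ of \cite{CL}. It consists of the functions $f:\R^N\to[0,\infty)$ whose level sets
$$
L_t(f)=\{x:f(x)\ge t\},\qquad t>0,
$$
are convex bodies or empty. Such a function has a maximum $M(f)$. Convergence in $\C^N$ means Hausdorff convergence of $L_t$ for a dense set of levels $t$. Valuations are required to vanish at the zero function, and $\mu$ is \emph{upper semicontinuous} if $\limsup\mu(f_i)\le\mu(f)$ for every sequence $f_i\to f$, monotone or not.

Applying the theorem of Ludwig and Reitzner level by level produces the valuations
$$
\phi_0(M(f)),\qquad\int_{\R^N}\phi_1(f(x))\,dx,\qquad\int_0^\infty\Omega(L_t(f))\,d\nu(t).
$$
By analogy with \cite{CL}, one might expect this list to be complete. It is not, because a function also determines the speed at which its level sets move.

To describe the missing valuations we attach to $f$ two measures on $\X=\R^N\times(0,\infty)$. The first, $V_f$, is the image of Lebesgue measure on $\{f>0\}$ under $x\mapsto(x,f(x))$. The second depends on a non-atomic Radon measure $\nu$ on $(0,\infty)$:
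$$
d\Omega^\nu_f(x,t)=\kappa(L_t(f),x)^{\frac1{N+1}}\,d\mathcal H^{N-1}|_{\partial L_t(f)}(x)\,d\nu(t).
$$
Let $\omega^\nu_f$ be the density with respect to $\Omega^\nu_f$ of the absolutely continuous part of $V_f$. If $f$ is smooth and $\nu$ is Lebesgue measure, the coarea formula gives
$$
\omega_f^\nu=\big(|\nabla f|\,\kappa^{1/(N+1)}\big)^{-1}.
$$
This is the speed of the level sets divided by the speed prescribed by the affine normal flow \cite{AGLM,Andrews}.

\begin{thm}\label{main}
Let $N\ge2$. A map $\mu:\C^N\to\R$ is an upper semicontinuous and equi-affine invariant valuation if and only if
\begin{equation}\label{formula}
\mu(f)=\phi_0(M(f))+\int_{\R^N}\phi_1(f(x))\,dx+\int_{\X}\Psi\big(t,\omega_f^\nu(x,t)\big)\,d\Omega_f^\nu(x,t)
\end{equation}
for all $f\in\C^N$, where $\nu$ is a non-atomic Radon measure on $(0,\infty)$ and, for some $\delta>0$:
\begin{itemize}
\item[(a)] $\phi_0,\phi_1:[0,\infty)\to\R$ are upper semicontinuous, $\phi_0(0)=0$, and $\phi_1$ is locally bounded and vanishes on $[0,\delta]$;
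\item[(b)] $\Psi:(0,\infty)\times[0,\infty)\to[0,\infty)$ is a Borel function, and $\Psi(t,\cdot)$ is concave and continuous for every $t$ and vanishes for $t\le\delta$;
\item[(c)] for every compact interval $J\subset(0,\infty)$ and every $b>\max_J\phi_1$, the function
$$
\psi_b(t)=\sup_{s\ge0}\big[\Psi(t,s)-(b-\phi_1(t))s\big]
$$
is $\nu$-integrable on $J$.
\end{itemize}
\end{thm}

Condition (c) expresses that $\Psi$ grows sublinearly in $s$. For continuous $\phi_1$ it says that $\sup_s[\Psi(t,s)-\eps s]$ is locally $\nu$-integrable for every $\eps>0$. If $\Psi(\cdot,0)=0$, the last term of \eqref{formula} vanishes on every function with finitely many values. So, in contrast with the continuous case, a valuation is not determined by its values on multiples of characteristic functions.

We say that $\mu$ is \emph{homogeneous of degree $d$} if $\mu(f(\cdot/\lambda))=\lambda^d\mu(f)$ for all $\lambda>0$. On convex bodies the possible degrees are $0$, $N(N-1)/(N+1)$ and $N$. On functions, the gap between the last two is filled.

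\begin{thm}\label{homogeneous}
Let $N\ge2$. The homogeneous, upper semicontinuous and equi-affine invariant valuations on $\C^N$ are exactly the following: $\phi_0(M(f))$, of degree $0$, and $\int\phi_1(f)\,dx$, of degree $N$, with $\phi_0,\phi_1$ as in {\rm(a)}; and
\begin{equation}\label{hellinger}
\int_\X(\omega_f^\nu)^{1-p}\,d\Omega_f^\nu,\qquad 0<p\le1,
\end{equation}
of degree $N-\frac{2Np}{N+1}$, where $\nu$ is a non-atomic Radon measure vanishing near $0$ and $0^0=1$.
\end{thm}

For smooth $f$ and $d\nu=w\,dt$, the functional \eqref{hellinger} is
$$
\int\big(w(f)\,|\nabla f|\,\kappa^{1/(N+1)}\big)^p\,dx .
$$
Finally, let $f^*$ be the function whose level sets are the centered balls with the same volumes as those of $f$.

\begin{thm}\label{isoperimetric}
Let $N\ge2$. Every upper semicontinuous and equi-affine invariant valuation $\mu$ on $\C^N$ satisfies $\mu(f)\le\mu(f^*)$ for all $f\in\C^N$.
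\end{thm}

From \cite{LR} we take the idea of placing many equi-affine copies of a small piece of boundary on a model surface and then using semicontinuity. The theorem of \cite{LR} itself is needed only for polytopes. The new difficulty is that there is no invariance in the variable $t$, and that $\nu$ cannot be detected on characteristic functions. We construct $\nu$ from an extremal problem for moving paraboloids, and control an arbitrary function by a stopping time argument. The integrand is then found by a blow-up, modelled on the global method for relaxation of Bouchitt\'e, Fonseca and Mascarenhas \cite{BFM}.

\medskip

Sections \ref{s2} and \ref{s3} contain preliminaries on convex bodies and quasi-concave functions. In Section \ref{s4} we show that \eqref{formula} has the stated properties. In Section \ref{s5} an arbitrary valuation is reduced to a simple one, which is represented by measures. Their absolute continuity is proved in Section \ref{s6}. Section \ref{s7} completes the proof of Theorem \ref{main}, and Section \ref{s8} contains the proofs of Theorems \ref{homogeneous} and \ref{isoperimetric}.

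\section{Notations and preliminaries}\label{s2}

Throughout, $N\ge2$, $n=N-1$ and $\beta=n/(n+2)$. Lebesgue measure in any dimension is written $|\cdot|$, the characteristic function of $E$ is $I_E$, and $B_r(x)$ is an open ball in $\R^n$. We put $q(x)=|x|^2/2$ for $x\in\R^n$. The word \emph{increasing} is meant in the weak sense, and \emph{invariant} means equi-affine invariant. The letter $C$ denotes constants that depend only on $N$.

\subsection{Convex bodies}

For $K\in\K^N$ let $\Omega(K,\cdot)$ be the measure $\kappa^{1/(N+1)}\mathcal H^n|_{\partial K}$, where $\kappa$ is the generalized Gauss curvature. It is zero if $K$ has no interior points, and we set $\Omega(\varnothing,\cdot)=0$. We use the following facts; see \cite[Section 10.5]{Schneider} and \cite{SW}.

Where $\partial K$ is the graph of a convex function $u$, the projection of $\Omega(K,\cdot)$ to $\R^n$ is $(\det D^2u)^{1/(n+2)}dx$. Hyperplanes have measure zero, and $\Omega(TK,TE)=|\det T|^\beta\,\Omega(K,E)$ for invertible affine maps $T$. The total mass $\Omega(K)$ is at most that of a ball with the same volume (the affine isoperimetric inequality), and it is upper semicontinuous in $K$ (Lutwak \cite{Lutwak}).

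\begin{lemma}\label{localusc}
If $K_i\to K$ and $\chi\ge0$ is continuous, then
$$
\limsup_i\int\chi\,d\Omega(K_i,\cdot)\le\int\chi\,d\Omega(K,\cdot).
$$
\end{lemma}

\begin{proof}
For a box $P$ we have $\Omega(K,P)=\Omega(K\cap P)$. If $K\cap P$ has interior points, then $K_i\cap P\to K\cap P$. Otherwise $|K_i\cap P|\to0$, so $\Omega(K_i\cap P)\to0$. In both cases $\limsup\Omega(K_i,P)\le\Omega(K,P)$. Now approximate $\chi$ uniformly by functions that are constant on the boxes of a grid.
\end{proof}

We will use this consequence of the theorem of Ludwig and Reitzner.

\begin{thm}[\cite{LR}]\label{polytopes}
An upper semicontinuous invariant valuation on $\K^N$ has the form $c_0+c_1|P|$ on polytopes $P$.
\end{thm}

\section{Quasi-concave functions}\label{s3}

\subsection{Convergence in $\C^N$}

\begin{defn}
We write $f_i\to f$ if $L_t(f_i)\to L_t(f)$ in the Hausdorff metric for all $t$ in a dense subset of $(0,\infty)$, the empty set being an isolated point.
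\end{defn}

By monotonicity, convergence then holds at every continuity point of $t\mapsto L_t(f)$, hence for all but countably many $t$. It follows that $M(f_i)\to M(f)$, that the sets $L_\delta(f_i)$ are uniformly bounded for each $\delta>0$, and that $f_i\to f$ almost everywhere. Hence $V_{f_i}\to V_f$ weakly$^*$ on $\X$. Uniform convergence implies $f_i\to f$, and so does the monotone point-wise convergence used in \cite{CL}.

A \emph{step function} is a function $t_1I_{P_1}\vee\dots\vee t_mI_{P_m}$ with $0\le t_1\le\dots\le t_m$ and polytopes $P_1\supset\dots\supset P_m$.

A family $(m_f)$ of measures on $\X$ is \emph{local} if $m_f=m_g$ on $O\times J$ whenever $O$ and $J$ are open and $L_t(f)\cap O=L_t(g)\cap O$ for all $t\in J$. Both $V_f$ and $\Omega_f^\nu$ are local. When $\nu$ is Lebesgue measure we omit it from the notation.

\begin{remark}[Change of scale]\label{scale}\rm
Let $\theta$ be a homeomorphism of $[0,\infty)$. The map $f\mapsto\theta\circ f$ preserves $\C^N$, convergence, $\vee$ and $\wedge$, and it commutes with affine maps of $\R^N$. It transforms \eqref{formula} and (a)--(c) into statements of the same form, with $\nu$ replaced by its image.

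In \eqref{formula} we may assume $\nu((0,\delta])=0$. The choice $\theta(t)=t+\nu((0,t])$ then turns $\nu$ into a measure $w\,dt$. Replacing $\Psi(t,s)$ by $w(t)\Psi(t,s/w(t))$, read as $0$ where $w=0$, we may even assume that $\nu$ is Lebesgue measure.
\end{remark}

\subsection{Profiles}

\begin{defn}
Let $D\subset\R^n$ be open and convex, and let $J\subset(0,\infty)$ be an open interval. A \emph{profile} on $D\times J$ is a real function $u(x,t)$ that is convex in $x$, and increasing and left-continuous in $t$.
\end{defn}

A profile has at most countably many \emph{jump levels}, those at which $u(\cdot,t+)\ne u(\cdot,t)$. We write $u_i\to u$ if $u_i(\cdot,t)\to u(\cdot,t)$ locally uniformly for every other $t$. By the Arzel\`a--Ascoli theorem at rational levels and monotonicity, a locally bounded sequence of profiles has a convergent subsequence.

The distributional derivatives $V_u=\partial_tu$ and $D_x^2u$ are measures, and
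$$
V_u(E\times[a,a'))=\int_E\big(u(x,a')-u(x,a)\big)\,dx .
$$
Let $\sigma_u$ and $H_u$ be the densities of their absolutely continuous parts. Almost everywhere, these are the point-wise derivative in $t$ and the Aleksandrov Hessian in $x$. Put
$$
k_u=(\det H_u)^{1/(n+2)}.
$$
For a linear map $T$ of $\R^n$ with $\lambda=\det T>0$, let $u^T(x,t)=\lambda\,u(Tx,t)$. The epigraphs of $u^T$ are the images of those of $u$ under an element of ${\rm SL}(N)$. At corresponding points,
\begin{equation}\label{transform}
\sigma_{u^T}=\lambda\sigma_u,\qquad H_{u^T}=\lambda\,T^*H_uT,\qquad \det H_{u^T}=\lambda^{n+2}\det H_u .
\end{equation}

Profiles describe quasi-concave functions locally. Suppose that $L_{t_1}(f)$ contains a ball of center $z$ and radius $\rho$, and choose positively oriented orthonormal coordinates $(x,y)\in\R^n\times\R$ with origin $z$. In the set
$$
\{|x|<\rho,\ y<0\}\times(0,t_1)
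$$
we have $(x,y)\in L_t(f)$ if and only if $y\ge u(x,t)$, for a profile $u<0$. We call this set a \emph{chart}. Since the direction of the $y$-axis is arbitrary, the charts cover $(\R^N\setminus\{z\})\times(0,t_1)$.

In a chart, away from the jump levels, $V_f$ and $\Omega_f$ are carried by the graph $\{y=u(x,t)\}$. They project onto $V_u$ and $k_u\,dx\,dt$. Hence
\begin{equation}\label{chart}
\Psi(t,\omega_f)\,\Omega_f\quad\text{projects onto}\quad k_u\,\Psi(t,\sigma_u/k_u)\,dx\,dt,
\end{equation}
where the last expression is read as $0$ on $\{k_u=0\}$.

\subsection{A technical lemma}

The cylinders
$$
Z_r(x,t)=B_r(x)\times(t-r^2,t+r^2)
$$
are the balls of a metric for which Lebesgue measure is doubling. So the differentiation theorem and Vitali's covering theorem apply to them \cite{Heinonen}. We call $(x,t)$ \emph{regular} for $u$ if the total variations on $Z_r(x,t)$ of
$$
V_u-\sigma_u(x,t)\,dy\,d\tau\qquad\text{and}\qquad D_x^2u-H_u(x,t)\,dy\,d\tau
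$$
are $o(|Z_r|)$ as $r\to0$. Almost every point is regular, and regular points of $u$ correspond to those of $u^T$. The next lemma is a form of Krylov's parabolic version of Aleksandrov's theorem \cite[Appendix 2]{Krylov}.

\begin{lemma}\label{taylor}
Let $(x,t)$ be regular, $\sigma=\sigma_u(x,t)$ and $H=H_u(x,t)$. There are affine functions $\ell_r$ on $\R^n$ such that, as $r\to0$,
$$
\sup_{(y,\tau)\in Z_r(x,t)}\big|u(y,\tau)-\ell_r(y)-\sigma(\tau-t)-\tfrac12H(y-x)\cdot(y-x)\big|=o(r^2).
$$
\end{lemma}

\begin{proof}
Let $w_r(y,\tau)=r^{-2}u(x+ry,t+r^2\tau)-\sigma\tau-\frac12Hy\cdot y$. The total variations of $D^2_yw_r$ and $\partial_\tau w_r$ on $Z_2(0,0)$ tend to $0$. By the first fact and Poincar\'e's inequality, there are $\tau_r\in(-4,4)$ and affine $\tilde\ell_r$ with $w_r(\cdot,\tau_r)-\tilde\ell_r\to0$ in $L^1(B_2)$. By the second, $w_r(\cdot,\tau)-\tilde\ell_r\to0$ in $L^1(B_2)$ uniformly in $\tau$. Convex functions that converge in $L^1(B_2)$ to $\frac12Hy\cdot y$ converge uniformly on $B_1$, and the claim follows.
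\end{proof}

\section{Integral valuations}\label{s4}

\begin{proposition}\label{sufficiency}
Under conditions {\rm(a)--(c)}, formula \eqref{formula} defines an upper semicontinuous invariant valuation on $\C^N$.
\end{proposition}

\begin{proof}
By Remark \ref{scale} we may take $\nu$ to be Lebesgue measure. Put
$$
\Lambda_f=\Psi(t,\omega_f)\,\Omega_f,\qquad m_f=\phi_1(t)V_f+\Lambda_f,
$$
so that $\mu(f)=\phi_0(M(f))+m_f(\X)$. For $J$ and $b$ as in (c), the inequality $\omega_f\Omega_f\le V_f$ gives
\begin{equation}\label{majorant}
m_f\le b\,V_f+\psi_b(t)\,\Omega_f\qquad\text{on }\R^N\times J .
\end{equation}
Since $m_f$ is supported in $L_\delta(f)\times[\delta,M(f)]$, the number $\mu(f)$ is finite. Invariance follows from that of volume and of $\Omega(K,\cdot)$.

\medskip\noindent\emph{The valuation property.} Let $f,g,f\vee g\in\C^N$. Two convex bodies with convex union intersect, so $M(f\wedge g)=\min\{M(f),M(g)\}$. Thus the first term of \eqref{formula} is a valuation, and the second clearly is. We claim that
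\begin{equation}\label{additive}
\Lambda_{f\vee g}+\Lambda_{f\wedge g}=\Lambda_f+\Lambda_g .
\end{equation}
On the open set $\{(x,t):g(x)<t\}$, locality gives $\Lambda_{f\vee g}=\Lambda_f$ and $\Lambda_{f\wedge g}=\Lambda_g=0$. The set $\{f(x)<t\}$ is treated in the same way. It remains to consider the points with $x\in L_t(f\wedge g)$.

Let $t_*$ be the supremum of the levels at which $L_t(f\wedge g)$ has interior points, with $t_*=0$ if there are none. For $t>t_*$ this level set lies in a hyperplane, so the points with $t\ge t_*$ form a null set for all four measures. For $t<t_*$ the four functions have common charts, with profiles $u$, $v$, $u\wedge v$ and $u\vee v$. Where two profiles coincide, their derivatives $\sigma$ and $H$ coincide almost everywhere, as one sees at density points of the one- and $n$-dimensional slices. So \eqref{additive} follows from \eqref{chart}.

\medskip\noindent\emph{Semicontinuity.} Let $f_i\to f$. Then $\limsup\phi_0(M(f_i))\le\phi_0(M(f))$. The measures $m_{f_i}$ are supported in a fixed compact set, and by \eqref{majorant} they have bounded total variation. So it suffices to show that $m\le m_f$ for every weak$^*$ limit point $m$. By \eqref{majorant}, Lemma \ref{localusc} and Fatou's lemma,
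$$
m\le b\,V_f+\psi_b(t)\,\Omega_f\qquad\text{on }\R^N\times\inte J .
$$
We take the infimum over the countably many pairs $(J,b)$ with rational data, following the usual duality argument for convex functionals of measures (compare \cite{BV}). Since $\phi_1$ is upper semicontinuous, every rational $b>\phi_1(t)$ is available near a given level $t$. On an $\Omega_f$-null set carrying the singular part of $V_f$ we obtain $m\le\phi_1V_f$. On its complement we obtain $m\le\inf_b\,(b\,\omega_f+\psi_b)\,\Omega_f$.

The function $\Psi(t,\cdot)$ is concave, continuous and non-negative on $[0,\infty)$. Hence it is increasing and is the infimum of its affine majorants of positive slope. Therefore
$$
\inf_{b>\phi_1(t)}\big(bs+\psi_b(t)\big)=\phi_1(t)s+\Psi(t,s),
$$
also when $b$ is restricted to be rational. This proves $m\le m_f$.
\end{proof}

\section{Simple valuations}\label{s5}

In Sections \ref{s5}--\ref{s7}, $\mu$ is an upper semicontinuous invariant valuation on $\C^N$.

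\subsection{Step functions}

By Theorem \ref{polytopes} there are functions $\phi_0,\phi_1$, vanishing at $0$, such that
$$
\mu(tI_P)=\phi_0(t)+\phi_1(t)|P|
$$
for every polytope $P$. In particular $\phi_0(t)=\mu(tI_{\{0\}})$ is upper semicontinuous on $[0,\infty)$.

\begin{lemma}\label{spike}
The invariant valuation $\mu_1=\mu-\phi_0\circ M$ is upper semicontinuous.
\end{lemma}

\begin{proof}
Let $f_i\to f$, fix $\bar t>\sup M(f_i)$, and let $x_i$ be a maximum point of $f_i$. If $f\ne0$, then along a subsequence $x_i$ tends to a maximum point $x$ of $f$. If $f=0$, we translate $f_i$ so that $x_i=x=0$. In both cases $f_i\vee\bar tI_{\{x_i\}}\to f\vee\bar tI_{\{x\}}$. The valuation property gives
$$
\mu(f_i\vee\bar tI_{\{x_i\}})=\mu_1(f_i)+\phi_0(\bar t),
$$
and likewise for $f$. The claim follows.
\end{proof}

From now on we assume $\phi_0=0$. Then $\phi_1$ is upper semicontinuous, and induction on the number of steps gives
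\begin{equation}\label{steps}
\mu(f)=\int\phi_1(f)\,dx\qquad\text{for every step function $f$.}
\end{equation}

\begin{lemma}\label{phi1}
The valuation $\mu$ is \emph{simple}, that is, it vanishes on functions supported in a hyperplane. The function $\phi_1$ is locally bounded and vanishes on an interval $[0,\delta]$, $\delta>0$.
\end{lemma}

\begin{proof}
Let $f$ be supported in a hyperplane. It is a limit of step functions supported there, so $\mu(f)\ge0$. Equi-affine maps can contract the hyperplane by any factor, so images of $f$ converge to $M(f)I_{\{0\}}$. Hence $\mu(f)\le0$.

Being upper semicontinuous, $\phi_1$ is locally bounded above. If $\phi_1(t_j)>0$ for a sequence $t_j\to0$, choose polytopes with $|P_j|=1/\phi_1(t_j)$. Then $t_jI_{P_j}\to0$ and $\mu(t_jI_{P_j})=1$, which is impossible.

Suppose now that $\phi_1$ takes negative values arbitrarily near $0$, or is unbounded below on a compact subset of $(0,\infty)$. Then there are a strictly monotone sequence $t_j\to t_*\ge0$ and numbers $l_j>0$ such that
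$$
\sum_j\phi_1(t_j)\,l_j=-\infty,\qquad\text{and}\qquad\sum_jl_j<\infty\ \text{ if }t_*>0 .
$$
Put $s_j=l_1+\dots+l_j$. Let $f$ be the upper semicontinuous envelope of the function that equals $t_j$ on $(s_{j-1},s_j)\times[0,1]^n$ and $0$ elsewhere. Then $f\in\C^N$. By simplicity and \eqref{steps},
$$
\mu\big(fI_{\{x_1\ge s_j\}}\big)=\mu(f)-\sum_{i\le j}\phi_1(t_i)\,l_i\to+\infty .
$$
But $fI_{\{x_1\ge s_j\}}$ converges in $\C^N$, either to $0$ or to $t_*$ times the characteristic function of a facet of the prism. This contradicts semicontinuity.
\end{proof}

Choose a continuous function $\chi\ge0$, vanishing near $0$, such that $\phi=\phi_1+\chi\ge0$. The map $f\mapsto\int\chi(f)\,dx$ is a continuous invariant valuation, and we add it to $\mu$. After decreasing $\delta$, we may thus assume that \eqref{steps} holds with $\phi\ge0$ in place of $\phi_1$, and that $\phi=0$ on $[0,\delta]$. Define
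$$
A(f)=\mu(f)-\int\phi(f)\,dx .
$$
This is a simple invariant valuation that vanishes on step functions. We do not know that it is semicontinuous, since $\phi$ may be discontinuous.

\begin{lemma}\label{positive}
We have $0\le A\le\mu$.
\end{lemma}

\begin{proof}
Only the first inequality needs a proof. Take $0<t_0<\dots<t_m$ with $t_0<\delta$ and $t_m>M(f)$. Let $s_j$ be a maximum point of $\phi$ on $[t_j,t_{j+1}]$, and let $g=\bigvee_{j<m}s_jI_{L_{t_j}(f)}$. Then $\phi(g)\ge\phi(f)$, and $g\to f$ uniformly as $t_0$ and the mesh tend to $0$. Replacing the sets $L_{t_j}(f)$ by nearby nested polytopes, we get step functions $g_i\to f$ with $\liminf\int\phi(g_i)\ge\int\phi(f)$. Now use \eqref{steps} and semicontinuity.
\end{proof}

\subsection{The measures $A_f$}

For a polytope $P$ and $0<a<a'$ put
$$
f[P,a,a']=\big((f\vee a)\wedge a'\big)I_P\in\C^N .
$$
Its level sets are $P$ for $t\le a$, and $L_t(f)\cap P$ for $a<t\le a'$.

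\begin{proposition}\label{measure}
For every $f\in\C^N$ there is a Radon measure $A_f\ge0$ on $\X$ with
$$
A_f(P\times(a,a'])=A(f[P,a,a'])
$$
for all $P,a,a'$. It vanishes on $\R^N\times\{t\}$ for every $t$, and on $E\times(0,\infty)$ for every hyperplane $E$. Moreover $A(f)=A_f(\X)$.
\end{proposition}

\begin{proof}
Write $m(P,a,a')=A(f[P,a,a'])\ge0$. The valuation property for $(f\wedge a')I_P$ and $aI_P$ gives
$$
m(P,a,a')=A\big((f\wedge a')I_P\big)-A\big((f\wedge a)I_P\big).
$$
So $m$ is additive in the interval. As $A$ is simple, $m$ is also additive when $P$ is cut by a hyperplane. We need two continuity properties.

First, $m(P_i,a,a')\to0$ if $|P_i|\to0$. We may assume $|P_i|>0$. By John's theorem, suitable equi-affine images of the $P_i$ shrink to the origin. The corresponding images of $f[P_i,a,a']$ subconverge to a multiple of $I_{\{0\}}$, and Lemma \ref{positive} gives the claim.

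Second, $m(P,a,a')\to0$ if $(a,a']$ shrinks to a level $t$, with $a=t$ or $a'=t$. The sets $L_s(f)\cap P$ converge monotonically as $s\to t$ from one side. So, given $\eps>0$, there are polytopes $P'\subset R\subset P$, possibly empty, such that $|R\setminus P'|<\eps$ and
$$
P'\subset L_s(f)\cap P\subset R\qquad\text{for }s\in(a,a'],
$$
once the interval is short. Fix $\bar t>t$ and let $g=f[R,a,a']\vee\bar tI_{P'}$. We have
$$
f[P,a,a']=f[R,a,a']\vee aI_P,
$$
and both this maximum and the one defining $g$ are accompanied by minima that are step functions. Hence $A(g)=m(P,a,a')$. Since $g\to tI_R\vee\bar tI_{P'}$ and $\phi\ge0$,
$$
\limsup m(P,a,a')+\phi(\bar t)|P'|\le\limsup\mu(g)\le\phi(\bar t)|P'|+\phi(t)\eps .
$$
This proves the second property.

On axis-parallel boxes, $m$ is therefore non-negative, additive and continuous. It defines a Lebesgue--Stieltjes measure $A_f$ with no mass on any level. A polytope lies between two finite unions of boxes whose difference is covered by thin slabs around its faces. By the first property, $A_f$ agrees with $m$ on all polytopes and vanishes on hyperplanes.

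Finally, let $P\supset L_a(f)$, $a'>\max\{a,M(f)\}$ and $h=fI_{L_a(f)}$. Then $f=(f\wedge a)\vee h$ and $f[P,a,a']=aI_P\vee h$, and in both cases the minimum is $aI_{L_a(f)}$. Hence
$$
A(f)-A(f\wedge a)=A_f\big(\R^N\times(a,\infty)\big).
$$
As $a\to0$ we have $f\wedge a\to0$, so $A(f\wedge a)\to0$ by Lemma \ref{positive}.
\end{proof}

By its definition, $A_f$ is local and commutes with equi-affine maps. It vanishes on $O\times J$ if the sets $L_t(f)$, $t\in J$, all contain $O$ or all miss $O$, because the functions $f[P,a,a']$ are then step functions.

\subsection{The case of profiles}

Let $u$ be a profile on $D\times J$, let $P\subset D$ be a polytope and let $[a,a']\subset J$. Choose affine functions with $\ell_1<u<\ell_2$ on $P\times[a,a']$, and put
$$
R=\{(x,y):x\in P,\ \ell_1(x)\le y\le\ell_2(x)\}.
$$
Let $f_u\in\C^N$ have the level sets $R$ for $t\le a$, $R\cap\{y\ge u(x,t)\}$ for $a<t\le a'$, and $\varnothing$ for $t>a'$. By the preceding remarks, $A(f_u)$ does not depend on $\ell_1,\ell_2$. The formula
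$$
A_u(P\times(a,a'])=A(f_u)
$$
defines a Radon measure $A_u\ge0$ on $D\times J$, which is locally the projection of a measure $A_f$. Set
$$
\mu_u=A_u+\phi(t)\,V_u\ge0 .
$$

\begin{lemma}\label{properties}
\begin{itemize}
\item[(i)] $A_u$ has no mass on any level. If $u=v$ on an open set, then $A_u=A_v$ there.
\item[(ii)] $A_u$ and $V_u$ commute with translations of $\R^n$ and are unchanged when an affine function of $x$ is added to $u$. Also $A_{u^T}(E\times J')=A_u(TE\times J')$, and the same holds for $V_u$.
\item[(iii)] If $u_i\to u$ on $D\times J$, then
$$
\limsup\mu_{u_i}(P\times[a,a'])\le\mu_u(P\times[a,a'])
$$
for all polytopes $P\subset D$ and all $[a,a']\subset J$.
\end{itemize}
\end{lemma}

\begin{proof}
Properties (i) and (ii) follow from those of $A_f$. For (iii), suppose first that $a$ and $a'$ are not jump levels of $u$. With a common choice of $\ell_1,\ell_2$ we have $f_{u_i}\to f_u$. Moreover
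\begin{align*}
\mu(f_u)=\mu_u(P\times(a,a'))&+\phi(a)\int_P\big(u(x,a+)-\ell_1(x)\big)\,dx\\
&+\phi(a')\int_P\big(\ell_2(x)-u(x,a')\big)\,dx .
\end{align*}
The same formula holds for $u_i$, and its last two terms converge. This proves the inequality for $P\times(a,a')$. An arbitrary compact interval is a decreasing intersection of such open intervals.
\end{proof}

\section{Absolute continuity}\label{s6}

\subsection{Construction of the measure on the levels}

Fix a compact interval $J_0\subset(0,\infty)$ and a number $b>\max_{J_0}\phi$. Let $Q=[0,1]^n$. A \emph{competitor of height $h\ge0$} for $J=[a,a']\subset J_0$ is a profile $U$ on $\R^n\times(0,\infty)$ such that
$$
U=q\quad\text{for }t\le a,\qquad U=q+h\quad\text{for }t>a' .
$$
Then $V_U(Q\times J)=h$. The \emph{gain} of $U$ is
\begin{equation}\label{gain}
\mu_U(Q\times J)-bh=A_U(Q\times J)-\int_{Q\times J}(b-\phi)\,dV_U .
\end{equation}
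Let $G(J)\ge0$ be the supremum of the gains of the competitors of height at most $1$.

\begin{lemma}\label{alpha}
There is a finite measure $\alpha$ on $J_0$ such that $G(J)\le\alpha(J)$ for every compact interval $J\subset J_0$.
\end{lemma}

\begin{proof}
By compactness and Lemma \ref{properties}(iii), the gains of all competitors of height at most $2$ are bounded by a number $G_0$.

There is also $\eta>0$ such that a competitor of height in $[1,2]$ for an interval shorter than $\eta$ has negative gain. Otherwise a sequence of competitors with non-negative gains would converge to $U=q+hI_{(t_0,\infty)}(t)$, with $h\ge1$ and $t_0\in J_0$. Applying Lemma \ref{properties}(iii) on intervals that shrink to $t_0$, we would get
$$
bh\le\mu_U(Q\times\{t_0\})=\phi(t_0)h,
$$
contrary to the choice of $b$.

Competitors for disjoint intervals can be concatenated, by adding to each one the heights of those to its left. The result is a competitor for the convex hull of the intervals. Its height is the sum of the heights, and its gain is at least the sum of the gains.

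Now take finitely many disjoint intervals, with competitors of height at most $1$ and non-negative gain. Group them from left to right into blocks of total height in $[1,2]$, except that the last block may be lower. Every block but the last spans a length of at least $\eta$. So the sum of all the gains is at most $G_0(1+|J_0|/\eta)$.

Let $\Gamma(t)$ be the supremum of $\sum_jG(J_j)$ over the finite families of disjoint compact intervals in $J_0\cap(0,t]$. Then $\Gamma$ is bounded and increasing, and $G([a,a'])\le\Gamma(a')-\Gamma(a-)$. We take for $\alpha$ its Stieltjes measure.
\end{proof}

The next lemma transfers this bound to any small piece of any profile.

\begin{lemma}\label{box}
There is $c=c(N)>0$ with the following property. Let $J\subset J_0$ be a compact interval with $\phi\ge b-\eps$ at both endpoints. Let $u$ be a profile defined near $\overline{B_{2r}}\times J$. Suppose that $|u-\ell|\le vr^{-n}$ on $B_{2r}\times J$, where $\ell$ is an affine function of $x$ and $0<v\le c$. Then
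$$
A_u(B_r\times J)\le\int_{B_{2r}\times J}(b-\phi)\,dV_u+Cv^\beta\alpha(J)+C\eps v .
$$
\end{lemma}

\begin{proof}
Replacing $u$ by $u^T$, with $T$ a dilation, changes $r$ but preserves $v$ and all the terms of the inequality. So we may assume that the balls are centered at $0$, that $v=r^{n+2}/4$, and that $0\le u\le r^2/2$. If $c$ is small, then $r\le1/4$. Hence $Q$ contains $m\ge r^{-n}/C$ disjoint balls $B_{2r}(z)$.

Let $\ell_z$ be the tangent affine function of $q$ at $z$, and write $J=[a,a']$. For $a<t\le a'$ define
$$
U(x,t)=\max\{q(x),\ \ell_z(x)+r^2+u(x-z,t)\}\qquad\text{for }x\in B_{2r}(z),
$$
and $U=q$ outside these balls. The second entry is the larger one on $B_r(z)$, and the smaller one for $|x-z|>\sqrt3\,r$. So $U$ is convex in $x$, and $q\le U\le q+h$ with $h=3r^2/2$. We extend it to a competitor of height $h$.

By Lemma \ref{properties}, $A_U(Q\times J)\ge mA_u(B_r\times J)$. Taking the maximum with $q$ does not increase increments in $t$, and the jumps of $U$ at $a$ and $a'$ are at most $h$. Therefore
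$$
\int_{Q\times J}(b-\phi)\,dV_U\le m\int_{B_{2r}\times J}(b-\phi)\,dV_u+2\eps h .
$$
The gain \eqref{gain} is at most $\alpha(J)$. Dividing by $m$ gives the result, since $r^n=(4v)^\beta$.
\end{proof}

\subsection{An estimate for arbitrary profiles}

For a profile $u$, let $\Delta_t$ be the distributional Laplacian of $u(\cdot,t)$, which is a non-negative measure.

\begin{lemma}\label{estimate}
Let $\eps,\lambda>0$ and $F=\{t\in J_0:\phi(t)\ge b-\eps\}$. For every profile $u$ on $D\times J$, the inequality of measures
\begin{equation}\label{key}
A_u\le C\eps\,V_u+C\lambda^\beta\,dx\,d\alpha(t)+C\lambda^{\beta-1}\,d\Delta_t(x)\,d\alpha(t)
\end{equation}
holds on $D\times(J\cap F\cap\inte J_0)$.
\end{lemma}

\begin{proof}
The set $F$ is closed, since $\phi$ is upper semicontinuous. Fix a closed cube $P\subset D$ and an interval $J'=(t_1,t_2)$ with closure in $J\cap J_0$. For small $r$, consider concentric balls $B_r\subset B_{2r}\subset B_{3r}$ with center in $P$, and set
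$$
W(t)=\int_{B_{3r}}u(x,t)\,dx,\qquad e(t)=r^{n+3}+\inf_{\ell\text{ affine}}\int_{B_{3r}}|u(x,t)-\ell(x)|\,dx .
$$
Then $|e(t)-e(s)|\le|W(t)-W(s)|$. Poincar\'e's inequality gives
\begin{equation}\label{poincare}
e(t)\le r^{n+3}+Cr^2\Delta_t(B_{3r}).
\end{equation}
The functions $u(\cdot,t)$, $t\in J'$, are uniformly Lipschitz near $P$. So $e(t)\le C_ur^{n+1}$, where $C_u$ does not depend on $r$, $t$ or the center.

Define stopping times by $\tau_0=t_1$ and, as long as $\tau_j<t_2$,
$$
v_j=e(\tau_j+),\qquad\tau_{j+1}=\sup\{t\in(\tau_j,t_2]:W(t)-W(\tau_j+)\le v_j/2\}.
$$
If $\tau_{j+1}<t_2$, then $W(\tau_{j+1}+)-W(\tau_j+)\ge v_j/2\ge r^{n+3}/2$. So $t_2$ is reached in finitely many steps, and
\begin{equation}\label{sumv}
\sum_jv_j\le2V_u(B_{3r}\times J')+C_ur^{n+1}.
\end{equation}

For $t\in(\tau_j,\tau_{j+1})$ we have $e(t)\ge v_j/2$. Moreover, for one affine function $\ell_j$ and all these $t$,
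$$
\|u(\cdot,t)-\ell_j\|_{L^1(B_{3r})}\le2v_j .
$$
By convexity, $|u-\ell_j|\le Cv_jr^{-n}$ on $B_{2r}\times(\tau_j,\tau_{j+1})$. For small $r$, Lemma \ref{box} thus applies to each compact subinterval of $(\tau_j,\tau_{j+1})$ with endpoints in $F$. Such intervals exhaust $F\cap(\tau_j,\tau_{j+1})$, and the levels $\tau_j$ have no $A_u$-mass. Summing over $j$ and using \eqref{sumv}, we get
\begin{align*}
A_u(B_r\times(J'\cap F))\le{}& C\int_{B_{3r}\times J'}(b-\phi+\eps)\,dV_u\\
&+C\int_{J'}e(t)^\beta\,d\alpha(t)+C\eps\,C_ur^{n+1}.
\end{align*}
Now $X^\beta\le\lambda^\beta+\lambda^{\beta-1}X$ for $X\ge0$. We take $X=e(t)/r^{n+2}$ and use \eqref{poincare}:
$$
e(t)^\beta\le\lambda^\beta r^n+\lambda^{\beta-1}\big(r^{n+1}+C\Delta_t(B_{3r})\big).
$$

Cover $P$ by at most $C|P|r^{-n}$ balls $B_r$ whose triples have overlap at most $C$. Add the estimates and let $r\to0$. This gives
\begin{align*}
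A_u(P\times(J'\cap F))\le{}& C\int_{P\times J'}(b-\phi+\eps)\,dV_u\\
&+C\int_{J'}\big(\lambda^\beta|P|+\lambda^{\beta-1}\Delta_t(P)\big)\,d\alpha(t).
\end{align*}
Since $P$ and $J'$ are arbitrary, the corresponding inequality between Radon measures holds. On $F$ we have $b-\phi\le\eps$, and \eqref{key} follows.
\end{proof}

Let $\alpha_1,\alpha_2,\dots$ be the non-atomic parts of the measures given by Lemma \ref{alpha} for all pairs $(J_0,b)$ with rational data. Choose $c_j>0$ such that $\sum c_j\alpha_j$ is finite, and put
\begin{equation}\label{nu}
\nu=dt+\sum_jc_j\alpha_j,\qquad\theta(t)=\nu((0,t]).
\end{equation}
Then $\theta$ is a homeomorphism of $[0,\infty)$. We perform the change of scale of Remark \ref{scale} and keep the same letters for the transformed objects. \emph{From now on $\nu$ is Lebesgue measure, and every $\alpha_j$ is absolutely continuous.}

\begin{proposition}\label{ac}
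For every profile $u$, the measure $A_u$ is absolutely continuous with respect to $dx\,dt$, and its density vanishes almost everywhere on $\{k_u=0\}$.
\end{proposition}

\begin{proof}
Fix $\eps>0$. As $\phi$ is upper semicontinuous, the sets $F\cap\inte J_0$ belonging to our countably many pairs $(J_0,b)$ cover $(0,\infty)$. Since $A_u$ has no mass on any level, the atoms of $\alpha$ may be dropped from \eqref{key}, and we can write $d\alpha=\alpha'(t)\,dt$.

Take singular parts in \eqref{key} and let $\lambda\to\infty$. The singular part of $A_u$ is then at most $C\eps V_u$. As $\eps$ is arbitrary, it vanishes.

Next take densities in \eqref{key}, apply the result to $u^T$ with $T\in{\rm SL}(n,\mathbb Q)$, and minimize over rational $\lambda$. Almost everywhere on the levels in $F\cap\inte J_0$, the density of $A_u$ is at most
$$
C\eps\,\sigma_u+C\alpha'(t)\inf_T\big(\tr T^*H_uT\big)^\beta .
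$$
The infimum is zero where $\det H_u=0$. Again $\eps$ is arbitrary, and the second claim follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s7}

One implication is Proposition \ref{sufficiency}. For the other we keep the normalizations of Sections \ref{s5} and \ref{s6}.

\subsection{Identification of the integrand}

For $t>0$ and $s\ge0$ define
$$
\Phi(t,s)=\lim_{\eta\to0}\ \limsup_{r\to0}\ \sup_w\frac{\mu_w(Z_r(0,t))}{|Z_r|}\in[0,\infty],
$$
where $w$ ranges over the profiles on $Z_{2r}(0,t)$ that satisfy
$$
|w(y,\tau)-q(y)-s(\tau-t)|\le\eta r^2 .
$$

The function $\Phi(t,\cdot)$ is upper semicontinuous. Indeed, if $|s'-s|\le\eta$, a profile admissible for $(s',\eta)$ is admissible for $(s,5\eta)$.

It is also increasing. Given $s'>s$, add to $w$ an increasing, left-continuous, piecewise constant function of $\tau$ that lies within $\eta r^2$ of $(s'-s)(\tau-t)$. By Lemma \ref{properties} this does not change $A_w$, and it increases $\phi V_w$. Hence $\Phi(t,\cdot)$ is increasing and right-continuous.

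Let $p_u$ be the density of the absolutely continuous part of $\mu_u$. In this section we require in addition that regular points be Lebesgue points of $\mu_u$, in the same sense as for $V_u$. By Lemma \ref{properties}(ii), $p_{u^T}=(\det T)\,p_u$ at corresponding points.

\begin{lemma}\label{density}
For every profile $u$ we have $p_u=k_u\,\Phi(t,\sigma_u/k_u)$ almost everywhere on $\{k_u>0\}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the upper bound.} At a regular point with $k_u>0$, choose $T$ such that $H_{u^T}=\Id$. By \eqref{transform}, $\det T=1/k_u$. By Lemma \ref{taylor}, after a translation and the subtraction of an affine function, $u^T$ is admissible in the definition of $\Phi(t,\sigma_u/k_u)$ for every $\eta$ and all small $r$. Hence $p_u/k_u\le\Phi(t,\sigma_u/k_u)$.

\medskip\noindent
\textbf{Step 2.} Let $0<\vartheta<1/10$. We claim that
\begin{equation}\label{lower}
p_u\ge(1+\vartheta)^{-n-2}\,\Phi(t,\sigma_u)
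\end{equation}
almost everywhere on the set where $\|H_u-(1+\vartheta^2)\Id\|\le\vartheta^4$ and $\sigma_u\ge\vartheta$.

Suppose not. Then this set contains a set $E$ of regular points, of outer measure $|E|^*>0$, on which
$$
p_u+2\eps<(1+\vartheta)^{-n-2}\,\Phi(t,\sigma_u)
$$
for some $\eps>0$. We may assume that $E$ lies in the interior of a compact box $S$ in the domain of $u$.

Let $(x,t)\in E$. All cylinders below are centered there, and $r'=(1+\vartheta)r$. By the definition of $\Phi$ and Lemmas \ref{taylor} and \ref{properties}(ii), there are arbitrarily small $r$ and profiles $w$ on $Z_{2r}$ such that
\begin{gather}
\big|w(y,\tau)-u(y,\tau)+\tfrac12\vartheta^2|y-x|^2\big|\le3\vartheta^4r^2\quad\text{on }Z_{2r},\label{close}\\
\mu_w(Z_r)\ge\mu_u(Z_{r'})+\eps|Z_{r'}|.\label{better}
\end{gather}
Put $w'=w+\frac12\vartheta^2(1+\vartheta)r^2$. By \eqref{close}, we have $w'>u$ for $|y-x|\le r$, and $w'<u$ for $|y-x|$ near $r'$. Also $w'\le u+\vartheta^2r^2$ throughout $Z_{2r}$. Define
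$$
\hat u(y,\tau)=\max\big\{u(y,\tau),\ w'(y,\min\{\tau,t+r^2\})\big\}
$$
for $|y-x|<r'$ and $\tau>t-r^2$, and $\hat u=u$ elsewhere. This is a profile.

Between the levels $t+r^2$ and $t+(1+\frac32\vartheta)r^2<t+r'^2$, Lemma \ref{taylor} shows that $u$ increases on $B_{r'}(x)$ by at least
$$
\tfrac32\vartheta\,\sigma_u(x,t)\,r^2-o(r^2)>\vartheta^2r^2 .
$$
So $\hat u=u$ outside a compact subset of $Z_{r'}$. Moreover $\hat u=w'$ on $Z_r$, and $0\le\hat u-u\le r^2$. As $\mu_{\hat u}\ge0$, inequality \eqref{better} gives
$$
\mu_{\hat u}(Z_{r'})\ge\mu_u(Z_{r'})+\eps|Z_{r'}| .
$$

By Vitali's theorem, for each $i$ there are finitely many such cylinders $Z_{r'}\subset S$, with disjoint closures and $r<1/i$, whose total measure is at least $|E|^*/2$. Modifying $u$ in all of them gives profiles $u_i\to u$ with
$$
\mu_{u_i}(S)\ge\mu_u(S)+\eps|E|^*/2 .
$$
This contradicts Lemma \ref{properties}(iii), and proves \eqref{lower}.

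\medskip\noindent
\textbf{Step 3: the lower bound where $\sigma_u>0$.} Apply Step 2 to $u^T$, for all rational $\vartheta$ and all rational matrices $T$ with positive determinant. Consider a point outside the resulting null sets at which $k_u,\sigma_u>0$. For each small $\vartheta$ there is such a $T$ with $\|H_{u^T}-(1+\vartheta^2)\Id\|\le\vartheta^4$ at the corresponding point. By \eqref{transform}, $\lambda=\det T$ satisfies $\lambda\ge1/k_u$ and tends to $1/k_u$ as $\vartheta\to0$. In particular $\lambda\sigma_u\ge\vartheta$ for small $\vartheta$. Therefore
$$
\lambda p_u\ge(1+\vartheta)^{-n-2}\Phi(t,\lambda\sigma_u)\ge(1+\vartheta)^{-n-2}\Phi(t,\sigma_u/k_u).
$$
Letting $\vartheta\to0$ proves the lemma on $\{\sigma_u>0\}$.

\medskip\noindent
\textbf{Step 4.} For $u=q+st$ with $s>0$, we now know that $p_u=\Phi(t,s)$ almost everywhere. So $\Phi(\cdot,s)$ is measurable and locally integrable. By right-continuity in $s$, the function $\Phi$ is jointly measurable.

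For an arbitrary profile $u$, apply Step 3 to $u+\eps t$ and let $\eps\to0$. Lemma \ref{properties}(iii) and the monotonicity of $\Phi$ give, for every compact box $S$,
$$
\mu_u(S)\ge\int_{S\cap\{k_u>0\}}k_u\,\Phi(t,\sigma_u/k_u)\,dx\,dt .
$$
This is the lower bound in general.
\end{proof}

Set $\Psi(t,s)=\Phi(t,s)-\phi(t)s$. Proposition \ref{ac} and Lemma \ref{density} yield
\begin{equation}\label{local}
A_u=k_u\,\Psi(t,\sigma_u/k_u)\,dx\,dt\qquad\text{for every profile $u$.}
\end{equation}

\subsection{Properties of the integrand}

\begin{lemma}\label{integrand}
After a modification on a null set of levels, $\Psi$ satisfies {\rm(b)} and {\rm(c)}, with $\phi$ in place of $\phi_1$.
\end{lemma}

\begin{proof}
Apply \eqref{local} to $u=q+st$ with $s$ rational, and use right-continuity. For almost every $t$, the function $\Psi(t,\cdot)$ is then finite and non-negative.

Let $s_1,s_2>0$ be rational. Let $u_i=q+\rho_i(t)$, where $\rho_i(0)=0$ and $\rho_i'$ alternates between $s_1$ and $s_2$ on intervals of length $1/i$. Then $u_i\to q+\frac12(s_1+s_2)t$. Lemma \ref{properties}(iii) gives, for every compact interval $J$,
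$$
\int_J\frac{\Phi(t,s_1)+\Phi(t,s_2)}2\,dt\le\int_J\Phi\Big(t,\frac{s_1+s_2}2\Big)\,dt .
$$
So for almost every $t$ the increasing, right-continuous function $\Phi(t,\cdot)$ is midpoint concave on the positive rationals. It is therefore concave and continuous on $[0,\infty)$, and so is $\Psi(t,\cdot)$. We put $\Psi=0$ on a Borel null set of levels, chosen so that $\Psi$ becomes a Borel function with these properties for all $t$.

Let $J_0$ and $b>\max_{J_0}\phi$ be arbitrary, and let $\alpha$ be given by Lemma \ref{alpha}. For rational $s>0$ and a short interval $J=[a,a']\subset J_0$, use the competitor that equals $q+s(t-a)$ on $J$. This gives
$$
\int_J(\Phi(t,s)-bs)\,dt\le\alpha(J).
$$
By differentiation, $\psi_b$ is bounded almost everywhere on $J_0$ by the density of the absolutely continuous part of $\alpha$. This proves (c).

Finally, suppose that $\int_{a_i}^{a_i'}\Psi(t,1)\,dt>0$ for intervals with $0<a_i<a_i'\to0$. Form the function $f_u$ for $u=q+t$ over $P_i\times(a_i,a_i']$, where the cube $P_i$ is so large that $A(f_u)\ge1$. These functions have maximum $a_i'$, so they tend to $0$. This contradicts $A\le\mu$ and semicontinuity. Hence $\Psi(t,1)=0$ for almost every small $t$. A non-negative concave function on $[0,\infty)$ that vanishes at $1$ vanishes identically, and (b) follows.
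\end{proof}

\subsection{Conclusion}

Let $f\in\C^N$. We claim that
\begin{equation}\label{global}
A_f=\Psi(t,\omega_f)\,\Omega_f .
\end{equation}
Let $t_*$ be the supremum of the levels at which $L_t(f)$ has interior points, with $t_*=0$ if there are none. The nested sets $L_t(f)$, $t>t_*$, lie in one hyperplane. So both measures vanish for $t\ge t_*$.

Let $t_1<t_*$, and let $z$ be an interior point of $L_{t_1}(f)$. Both measures vanish near $\{z\}\times(0,t_1)$, and the rest of $\R^N\times(0,t_1)$ is covered by charts. In a chart with profile $u$, the measure $A_f$ vanishes near the points with $y<u(x,t)$ or $y>u(x,t+)$, and it has no mass on the jump levels. So it is carried by the graph of $u$. By definition it projects onto $A_u$. Thus \eqref{global} follows from \eqref{chart} and \eqref{local}.

By Proposition \ref{measure},
$$
\mu(f)=\int\phi(f)\,dx+\int_\X\Psi(t,\omega_f)\,d\Omega_f .
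$$
It remains to undo the normalizations. We reverse the change of scale, which brings back the measure $\nu$ of \eqref{nu}. We then subtract $\int\chi(f)\,dx$ and add $\phi_0\circ M$. This gives \eqref{formula}, with (a) and (b).

Condition (c) passes from $\phi$ to $\phi_1=\phi-\chi$. Indeed, given $J$ and $b>\max_J\phi_1$, split $J$ into intervals $J'$ so short that $b'=b+\min_{J'}\chi$ exceeds $\max_{J'}\phi$. Then $b'-\phi\le b-\phi_1$ on $J'$. The proof of Theorem \ref{main} is complete.\qed

\section{Homogeneous valuations and symmetrization}\label{s8}

Write $\mu$ in the form \eqref{formula} and denote the last term by $\Lambda(f)$. By Remark \ref{scale} we may assume that $\nu$ is Lebesgue measure.

\subsection{Proof of Theorem \ref{homogeneous}}

A dilation by $\lambda$ multiplies $\Omega_f$ by $\lambda^{N-2N/(N+1)}$ and $\omega_f$ by $\lambda^{2N/(N+1)}$. Together with Proposition \ref{sufficiency}, this shows that the listed maps have the stated properties.

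Conversely, let $\mu$ be homogeneous of degree $d$. Testing on the functions $tI_P$ shows that $\phi_0=0$ unless $d=0$, and that $\phi_1=0$ unless $d=N$. So $\Lambda$ is homogeneous of degree $d$ as well. We test it on the functions $f_u$ with $u=q+st$, for which
$$
\Lambda(f_u)=|P|\int_a^{a'}\Psi(t,s)\,dt .
$$
Using continuity in $s$, we find that for almost every $t$
$$
\Psi(t,s)=c(t)\,s^{1-p}\quad\text{for all }s>0,\qquad\text{where}\quad d=N-\frac{2Np}{N+1}.
$$
If $c=0$ almost everywhere, we are done. Otherwise concavity and non-negativity force $0\le p\le1$. Condition (c) implies $\Psi(t,s)/s\to0$ as $s\to\infty$ for almost every $t$, so $p>0$. Hence $d\notin\{0,N\}$ and $\phi_0=\phi_1=0$.

Now $\psi_b$ is a positive constant times $c^{1/p}$. So $c^{1/p}dt$ is a Radon measure, and it vanishes near $0$. With this measure as $\nu$, the valuation $\Lambda$ is \eqref{hellinger}.\qed

\subsection{Proof of Theorem \ref{isoperimetric}}

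The first two terms of \eqref{formula} are the same for $f$ and $f^*$. Put
$$
v(t)=-\frac{d}{dt}|L_t(f)|,\qquad a(t)=\Omega(L_t(f)),\qquad a^*(t)=\Omega(L_t(f^*)).
$$
Since $\omega_f\Omega_f\le V_f$, for almost every $t$ we have
$$
\int\omega_f(\cdot,t)\,d\Omega(L_t(f),\cdot)\le v(t).
$$
The function $\Psi(t,\cdot)$ is concave and increasing, so Jensen's inequality gives
$$
\Lambda(f)\le\int_0^\infty a(t)\,\Psi\Big(t,\frac{v(t)}{a(t)}\Big)\,dt,
$$
the integrand being $0$ where $a(t)=0$. As $\Psi(t,\cdot)$ is concave and non-negative, $a\Psi(t,v/a)$ is increasing in $a$. By the affine isoperimetric inequality, $a(t)\le a^*(t)$. Finally, rotational symmetry gives $\omega_{f^*}=v/a^*$ almost everywhere with respect to $\Omega_{f^*}$. Therefore
$$
\Lambda(f)\le\int_0^\infty a^*(t)\,\Psi\Big(t,\frac{v(t)}{a^*(t)}\Big)\,dt=\Lambda(f^*),
$$
which proves the theorem.\qed

\end{document}
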